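# One-relator quotients of cyclic amalgams: L²-Betti numbers, local indicability and coherence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dicks–Linnell and Antolín–Dicks–Linnell computed the L²-Betti numbers of the one-relator quotients of closed surface groups. We extend their theorem to all groups ⟨X, Y | u(X) = v(Y), r⟩ in which u and v are not proper powers and r is arbitrary. These groups turn out to be coherent and virtually locally indicable. Our main theorem also allows one of the two factors to be any locally indicable group, and it covers HNN extensions, outside an explicit family of relators for which it can fail.

## 1. Introduction

### Previous results

Dicks and Linnell [DL] computed the L²-Betti numbers of one-relator groups and of one-relator quotients of orientable surface groups, using work of Hempel [He] and Howie [Ho2]. Antolín, Dicks and Linnell [ADL] did the non-orientable case. The result is that every surface-plus-one-relation group G is of type VFL, with $b_1^{(2)}(G)=\max\{-\chi(G),0\}$ and $b_n^{(2)}(G)=0$ for n ≥ 2.

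Later work mostly concerns relators imposed on *free* products. Jaikin-Zapirain and Linton [JL] proved that one-relator and staggered groups are coherent, and their results give $b_2^{(2)}=0$ for reducible presentations without proper powers. See [JLS] and [PW] for one-relator products, and [PS] for sufficiently deep Dehn fillings. A presentation in which two relators both involve every generator is neither staggered nor reducible.

For an arbitrary relator over a *cyclic* splitting, the best results I know are embedding theorems. Howie and Saeed [HS] proved Freiheitssätze for 1-acylindrical cyclic splittings of limit groups. Feldkamp [Fe] proved that two free groups amalgamated over a subgroup that is maximal cyclic in both embed in the quotient by any relator not conjugate into a factor.

### New results

A *surface word* is $[x_1,x_2]\cdots[x_{d-1},x_d]$ with d ≥ 2 even, or $x_1^2\cdots x_d^2$ with d ≥ 3.

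**Theorem A.** *Let A and B be free groups whose ranks have finite sum k ≥ 3, and let 1 ≠ u ∈ A and 1 ≠ v ∈ B. Assume that*

*(i) neither u nor v is a proper power, or*

*(ii) u is a surface word in a basis of A.*

*Let r be any nontrivial element of $S=A*_{u=v}B$, and let G = S/⟨⟨r⟩⟩. Then*
$$b_1^{(2)}(G)=-\chi(G),\qquad b_n^{(2)}(G)=0\quad(n\neq1).$$
*The group G is coherent. It has a locally indicable subgroup G₀ of finite index with a finite 2-dimensional classifying space.*

*In case (i), let m be the largest integer such that r is an m-th power in S. Then $b_1^{(2)}(G)=k-2-1/m$, and if m = 1 we may take G₀ = G.*

Every closed surface of negative Euler characteristic has a presentation [x₁,x₂] = v as in (ii), and the remaining closed surfaces have virtually abelian groups. So Theorem A extends the theorem of [DL] and [ADL] from surface relators to arbitrary pairs of non-powers.

For the general theorem, let A be free of finite rank d, and let 1 ≠ u ∈ A be not a proper power. Let S be one of the following groups.

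* **(I)** $S=A*_{u=v}B$, where B is any locally indicable group and 1 ≠ v ∈ B.
* **(II)** S = ⟨A, t | tvt⁻¹ = u⟩, where 1 ≠ v ∈ A is not a proper power and is not conjugate to $u^{\pm1}$.

An element of S is *hyperbolic* if it fixes no vertex of the Bass–Serre tree T. It is then a power of a hyperbolic element that is not a proper power.

Call a hyperbolic element s *critical* if it has a conjugate s′ in a subgroup H of the following form, such that u and s′ span H₁(H;ℚ).

* In case (I), $H=P*_{u=v}B_1$, where P ≤ A has rank two and contains u, and B₁ ≤ B is finitely generated and contains v.
* In case (II), H = ⟨P, tg⟩, where g ∈ A, and P ≤ A has rank two and contains u and g⁻¹vg.

**Theorem B.** *Let s ∈ S be hyperbolic and not a proper power. Let m ≥ 1 and G = S/⟨⟨sᵐ⟩⟩. Assume that s is not critical, or that we are in case (I) and u is a surface word in a basis of A. Then:*

*(a) The image of s has order m, and every finite subgroup of G is conjugate into ⟨s⟩. In case (I), B embeds in G.*

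*(b) The complex $\widehat W_0$ defined in §3 is contractible. In particular, if m = 1 then attaching a 2-cell along s to the standard K(S,1) gives a K(G,1).*

*(c) Reading $b_n^{(2)}(B)$ as 0 in case (II), we have*
$$b_1^{(2)}(G)=b_1^{(2)}(B)+d-1-\tfrac1m,\qquad b_n^{(2)}(G)=b_n^{(2)}(B)\quad(n\ge2).$$

*(d) Every torsion-free subgroup of G is locally indicable.*

Each of the following conditions ensures that s is not critical.

1. Case (I), B is residually torsion-free nilpotent, and v is not a proper power. For example, B may be free, a limit group or a right-angled Artin group. Indeed B₁ ≠ ⟨v⟩ because s′ is hyperbolic. So B₁ is not cyclic, b₁(B₁) ≥ 2, and b₁(H) ≥ 3.
2. Case (I), s = a₁b₁⋯aₙbₙ is cyclically reduced, and u, a₁, …, aₙ lie in no rank-two subgroup of A. This follows from the conjugacy theorem for amalgams.
3. Case (II), and t has exponent sum zero in s.

Section 7 shows that critical elements cannot simply be allowed.

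### Method

We build a Magnus-type hierarchy in which each step removes two generators and two relators. We carry the injectivity of a 2×2 operator along it. The use of infinite cyclic covers that kill the edge group follows [He] and [HS], and passing to the subgroups generated by the syllables follows [Ba]. The key point is Lemma 7, which shows that the hierarchy can get stuck only at a critical element. Local indicability is deduced from the L² statement, which reverses the order of [DL] and [ADL].

## 2. Preliminaries

We use Bass–Serre theory, the basic properties of von Neumann dimension and L²-Betti numbers [Lü, Chapters 1 and 6], and the following results.

**(F1)** [Ho1, Theorem 4.2] The quotient of a free product of two locally indicable groups by a cyclically reduced word of length at least 2 that is not a proper power is locally indicable. In particular, S is locally indicable.

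**(F2)** [LW, Theorem 2] Let Δ → R be an immersion of finite connected core graphs, and let S¹ → R be an immersed loop that is not a proper power. Let 𝕊 be the union of the circle components of $\Delta\times_R S^1$. If 𝕊 traverses every edge of Δ at least twice, then 𝕊 → S¹ has degree at most −χ(Δ).

**(F3)** [Al] If S is an amalgam of two free groups over an infinite cyclic group, 1 ≠ s ∈ S and m ≥ 1, then s has order exactly m in some finite quotient of S.

**(F4)** [JL, Theorems 1.1–1.3] One-relator groups are coherent. A locally indicable group of cohomological dimension at most two with $b_2^{(2)}=0$ is *homologically coherent*, meaning that its finitely generated subgroups are of type FP₂. A homologically coherent group that acts on a tree with coherent vertex stabilizers is coherent.

All our 2-cells are attached along edge loops. Suppose G acts on a complex X with finite cell stabilizers that preserve orientations. Let L be an invariant subcomplex with finitely many orbits of cells outside it. Call (X, L) **ℓ²-injective** if
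$$\partial:\ell^2C_2(X,L)\to\ell^2C_1(X,L)$$
is injective.

The first lemma is a version of Linnell's leading-term argument [Li].

**Lemma 1.** *Let φ: G → ℤ be onto. Let 𝒞 and ℰ be G-sets with finitely many orbits and finite stabilizers, graded so that deg(gc) = φ(g) + deg c. Let D: ℓ²𝒞 → ℓ²ℰ be induced by a G-map ℤ𝒞 → ℤℰ that does not raise degrees. If its block ℓ²𝒞₀ → ℓ²ℰ₀ in degree zero is injective, then D is injective.*

*Proof.* Let N = ker φ, and suppose D lowers degrees by at most l. Let Π be the orthogonal projection onto ker D. For n ≥ 1, let Qₙ be the projection onto degrees 1, …, n.

Let n > l. Every y in the closure of Qₙ(ker D) satisfies (Dy)ⱼ = 0 for 1 ≤ j ≤ n−l. All diagonal blocks of D are injective. So if the top l components of y vanish, descending induction gives y = 0. Hence this closure has N-dimension at most $l\dim_N\ell^2\mathcal C_0$.

The positive contraction QₙΠQₙ has its image in this closure, and Π commutes with G. Therefore
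$$n\operatorname{tr}_N(Q_1\Pi Q_1)=\operatorname{tr}_N(Q_n\Pi Q_n)\le l\dim_N\ell^2\mathcal C_0 .$$
Letting n → ∞ gives ΠQ₁ = 0. By equivariance, Π = 0. ∎

The second lemma combines Howie's towers [Ho1] with an argument of Adams [Ad]. The link between $b_2^{(2)}=0$ and towers goes back to Gromov and Wise; see [Wi].

**Lemma 2.** *Let (X, L) be ℓ²-injective, with X simply connected. Suppose that the components of L, which may be empty, have locally indicable stabilizers. Then every torsion-free subgroup of G is locally indicable.*

*Proof.* Suppose H ≤ G is nontrivial, torsion-free and finitely generated, with b₁(H) = 0. Then H acts freely on X. Let (X₁, L₁) be the 2-skeleton of (H∖X, H∖L). We have π₁X₁ = H and H₂(X₁, L₁; ℓ²H) = 0. This remains true after triangulating X₁ and adding all vertices to L₁. For a complex Y mapping to X₁, write $L_Y$ for the preimage of L₁, and pull the coefficients back to Y.

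The group H is a quotient of a finitely presented group with finite abelianization. So there are a finite connected simplicial complex Σ with b₁(Σ) = 0 and a π₁-surjective simplicial map Σ → X₁. Let Y₀ be its image.

If b₁(Yᵢ) > 0, lift Σ to a connected infinite cyclic cover Yᵢ′ of Yᵢ, and let Yᵢ₊₁ be the image. The map Yᵢ₊₁ → Yᵢ is onto but is not an isomorphism, so the number of vertices increases. This number is bounded by the number of vertices of Σ. So we reach a complex Y with b₁(Y) = 0 and π₁Y → H onto.

We claim that H₂(Y, $L_Y$; ℓ²H) = 0. In dimension two, this vanishing passes to subcomplexes. It also passes from Yᵢ to Yᵢ′. Indeed, chains of Yᵢ′ are Laurent polynomials in the deck transformation z, with chains of Yᵢ as coefficients. Given a nonzero relative 2-cycle, divide it by the highest possible power of z−1 and set z = 1. This gives a nonzero relative 2-cycle of Yᵢ. The claim follows.

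Let Y have E edges and F faces outside $L_Y$. Let $L_Y$ have j components whose fundamental group has nontrivial image in H, and j₀ other components. The nontrivial images are locally indicable, so $b_1(L_Y)\ge j$.

In the H-cover of Y, record for each edge outside the preimage of $L_Y$ those endpoints that lie over the j₀ components, counting each lifted component as one point. This gives a complex
$$(\ell^2H)^F\to(\ell^2H)^E\to(\ell^2H)^{j_0}.$$
The first map is injective by the claim. The second has dense image: a function orthogonal to the image, extended by zero to the other components, is constant, and so vanishes because H is infinite. Hence E ≥ F + j₀, and
$$b_1(Y)\ge b_1(L_Y)+(E-j-j_0+1)-F\ge1 .$$
This is a contradiction. ∎

## 3. Systems and two reductions

Fix S, a hyperbolic element s that is not a proper power, and m ≥ 1. We may assume that u, and v in case (II), are cyclically reduced.

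Let R be the rose of A. In case (I), let K be a K(B,1) with one vertex, and represent v by an edge loop. In case (II), let K be empty. Put
$$W_0=(R\sqcup K)\cup t\cup w,\qquad \partial w=u\,t\,v^{-1}t^{-1},$$
where t is an edge and w is a 2-cell. This is the standard K(S,1).

Represent the conjugacy class of s by an edge loop, also called s, with as few t-edges as possible and, subject to that, as short as possible. A lift of $s^\infty$ then traces an axis in T without backtracking. Moreover s is **taut**: no nonempty cyclic subpath is a null-homotopic closed path. Closed lifts of taut loops are taut.

"π₁-injective" always means on each component. We repeatedly use the following consequence of the normal form theorems.

**(N)** The inclusion of a complex into one obtained by attaching edges, or by attaching annuli along loops of infinite order, is π₁-injective.

**Definition.** A *system* (W, M, s) consists of a complex W with a π₁-injective map f: W → W₀, a subcomplex M containing all vertices, and a taut edge loop s. It must be of one of two types.

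* **Type 1.** W = M ∪ e, where e is an edge traversed by s, and f(s) is freely homotopic to the loop s of W₀.
* **Type 2.** W = M ∪ e ∪ t ∪ w. The map f is combinatorial, sends e into R, and sends t, w and s to their namesakes. We have ∂w = utv⁻¹t⁻¹, where u and v are closed lifts of their namesakes. The loop s traverses t, and e lies on s or on ∂w.

The *support* Z is the finite connected graph covered by s and, in type 2, by ∂w. The *complexity* is the total length of these loops minus the number of vertices of Z. It is a non-negative integer. We discard components of W that do not contain Z whenever convenient.

For connected W, let W[s] be W with a 2-cell attached along sᵐ, and put $G_W=\pi_1W[s]$. Suppose s has order m in $G_W$. Take the regular $G_W$-cover of W and attach a 2-cell along each lift of sᵐ, counting lifts that differ by rotation through a power of s as one. The result $\widehat W$ is simply connected, and the new cells form one orbit $G_W/\langle s\rangle$. Write $\widehat M$ for the preimage of M.

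**Definition.** A system is *good* if the following hold.

* **(G1)** M → W[s] is π₁-injective, and s has order m in $G_W$.
* **(G2)** $(\widehat W,\widehat M)$ is ℓ²-injective.
* **(G3)** There is a finite chain of subgroups descending from $G_W$ to a conjugate of ⟨s⟩ in which each term but the last acts on a tree, without inversions, with every vertex stabilizer either conjugate to the next term or isomorphic to a subgroup of S.

**Lemma 3 (restriction).** *For every system there is a system (W°, M°, s) of the same type and with the same support Z, such that π₁Z → π₁W° is onto. If the new system is good, so is the original one.*

*Proof.* For each component Zⱼ of Z ∩ M, take the connected cover of the corresponding component of M determined by the image of π₁Zⱼ. This cover contains a copy of Zⱼ. Let M° be the disjoint union of these covers, and attach e, and in type 2 also t and w, as prescribed by Z. This gives W° ⊃ Z with π₁Z → π₁W° onto.

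We check that W° → W is π₁-injective. The map M° → M is π₁-injective. Suppose a loop in M° ∪ e traverses e and becomes trivial in M ∪ e. Then it has a subpath $e^{\pm1}\gamma e^{\mp1}$, where γ is a loop in M° with trivial image in M. So γ is trivial, and the subpath can be deleted. By induction, M° ∪ e → M ∪ e is π₁-injective. In type 2, repeat this argument with Britton's lemma: a loop γ whose image is a power of u, or of v, is itself that power. Thus (W°, M°, s) is a system.

Suppose it is good. The space W[s] is the pushout of M ← M° ⊂ W°[s], so it is homotopy equivalent to the double mapping cylinder. Both maps are π₁-injective. Hence $G_W$ is the fundamental group of a graph of groups whose vertex groups are $G_{W^\circ}$ and the groups of the components of M. The latter embed in S by (N). This gives (G1) and (G3).

The boundary operator of $(\widehat W,\widehat M)$ is induced from that of the restricted system along $G_{W^\circ}\le G_W$. So it is an orthogonal sum of injective operators, which gives (G2). ∎

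For the second reduction, let (W, M, s) be connected. Let φ: π₁W → ℤ be an epimorphism with φ(s) = 0 and, in type 2, φ(u) = 0. Let (W′, M′) be the corresponding cover, with deck generator τ, and choose a lift s′ of s. Label the lifts of the cells outside M as eᵢ, tᵢ, wᵢ, so that τ adds 1 to each index. Since φ(u) = 0, we can do this so that ∂wᵢ = uᵢtᵢvᵢ⁻¹tᵢ⁻¹. In type 1, ignore every mention of t and w.

Let p and q be the least and greatest indices of the tᵢ on s′. Let a and b be the least and greatest indices of the eᵢ that lie on s′ or on one of $\partial w_p,\dots,\partial w_q$. Put
$$V=M'\cup\bigcup_{i=a}^b e_i\cup\bigcup_{i=p}^q(t_i\cup w_i),\qquad V^+=V-\{e_b,t_q,w_q\},\qquad V^-=V-\{e_a,t_p,w_p\}.$$

**Lemma 4 (cyclic step).** *The triples (V, V⁺, s′) and (V, V⁻, s′) are systems of the same type as (W, M, s). If φ is nonzero on π₁Z, they have smaller complexity. If both are good, then (W, M, s) is good.*

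*Proof.* If $e_b$ lay on ∂wᵢ with p ≤ i < q, then $e_{b+1}$ would lie on ∂wᵢ₊₁, contrary to the choice of b. So V⁺ is a subcomplex, and $e_b$ lies on s′ or on $\partial w_q$. The inclusion V ⊂ W′ is π₁-injective by (N). Thus (V, V⁺, s′) is a system.

Its support maps onto Z. If this map were bijective on vertices, it would be an isomorphism. Then Z would lift to W′, and φ would vanish on π₁Z. This proves the assertion about complexity. The same arguments apply to V⁻.

Now suppose both systems are good. The infinite cyclic cover of W[s] is the union of the translates τⁱV[s′]. Each open cell belongs to an interval of consecutive translates, and
$$V[s']\cap\tau V[s']=V^-=\tau V^+ .$$
Hence W[s] is homotopy equivalent to the graph of spaces
$$V[s']\cup(V^+\times[0,1]),\qquad (x,0)\sim x,\quad (x,1)\sim\tau x .$$
Both attaching maps are π₁-injective, by (G1) on the component containing s′ and by (N) on the others. So $G_W$ is the fundamental group of a graph of groups with one vertex group $G_V$, all other vertex groups embedding in S. This proves (G3) and shows that s has order m.

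A loop in M that is trivial in $G_W$ lifts to M′. The maps M′ → V⁺ → V[s′] → W[s] are π₁-injective, so the loop is trivial in M. This proves (G1).

For (G2), give degree i to the 2-cells of $\widehat W$ lying over $w_{q+i}$ or attached along a lift of (τⁱs′)ᵐ. Give degree i to the edges lying over $e_{b+i}$ or $t_{q+i}$. The relative boundary operator does not raise degrees, because the 2-cells of degree zero have their boundaries over V. Since $G_V$ embeds in $G_W$, the block of degree zero is an orthogonal sum of copies of the boundary operator of (V, V⁺, s′). It is therefore injective, and Lemma 1 applies. ∎

## 4. The induction

**Proposition 5.** *Every system of type 1 is good.*

*Proof.* We use induction on complexity. By Lemma 3, we may assume that π₁Z → π₁W is onto. If some epimorphism π₁W → ℤ kills s, apply Lemma 4.

Otherwise b₁(W) ≤ 1. The groups of the components of M are free factors of π₁W, so they are finitely generated and locally indicable. If e separated W, tautness would make both groups nontrivial, giving b₁(W) ≥ 2. So π₁W = π₁M ∗ ℤ, and π₁M = 1.

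Since s is not a proper power, it generates π₁W, and $G_W=\mathbb Z/m$. There is exactly one 2-cell outside $\widehat M$. Up to sign, its boundary is the sum of the m lifts of e. So (G1)–(G3) hold. ∎

**Lemma 6.** *A system of type 2 in which ∂w traverses e at most once is good.*

*Proof.* First suppose ∂w avoids e. Then (W, W−e, s) is a system of type 1, so it is good. With (N), this gives (G1) and (G3), and shows that u has infinite order in $G_W$.

Consider an ℓ² 2-cycle of $(\widehat W,\widehat M)$. Looking at the lifts of e and using Proposition 5, we see that it is supported on lifts of w. Looking at the lifts of t, we see that its coefficients are constant along each strip formed by lifts of w. These strips are infinite, so the cycle is zero.

Now suppose ∂w traverses e once. Then W collapses onto M ∪ t. The loop s is cyclically reduced for the splitting of W along the annulus t ∪ w, since a pinch would make f(s) backtrack in T. So s is not freely homotopic into M. Let s₁ be a shortest loop in M ∪ t that is freely homotopic to s. Then (M ∪ t, M, s₁) is a system of type 1, so it is good. This gives (G1) and (G3).

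Lifting the homotopy from sᵐ to s₁ᵐ gives a finite ⟨s⟩-invariant 2-chain in the $G_W$-cover of W. So replacing s by s₁ changes the chain complex of $(\widehat W,\widehat M)$ only by an equivariant isomorphism. After this replacement, each lift of e lies on just one 2-cell, a lift of w, and occurs on it once. An ℓ² relative 2-cycle therefore involves no lifts of w, and it vanishes by (G2) for (M ∪ t, M, s₁). ∎

**Lemma 7.** *Let (W, M, s) be a connected system of type 2 with π₁W finitely generated, in which ∂w traverses e at least twice. If s ∈ S is not critical, then some epimorphism π₁W → ℤ kills both u and s.*

*Proof.* Base W at the initial vertex of t, and identify π₁W with its image H ≤ S. Let ε be the edge of T with stabilizer ⟨u⟩. Then H contains u and a conjugate s′ of s whose axis contains ε. Suppose there is no epimorphism as required. Then u and s′ span H₁(H;ℚ), so b₁(H) ≤ 2. We show that H has the form in the definition of a critical element.

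Call a vertex of T an *A-vertex* if it lies over R. The assumptions on u and v imply:

(∗) At an A-vertex, nontrivial elements that stabilize distinct incident edges do not commute.

*Step 1: some A-vertex x₀ of ε has H-stabilizer of rank at least two.* Lift f to the cover of W₀ corresponding to H. Let Γ be the component over R that contains the image of e. If the lift of u, or of v, repeats an edge of Γ, its image has rank at least two, because the word is cyclically reduced and not a proper power. Otherwise we are in case (II) and Γ contains closed lifts of both u and v. No conjugates of these commute in A, so again Γ has rank at least two.

*Step 2: a Betti number count.* Let $T_H$ be the minimal H-invariant subtree. It contains ε and has no leaves. The quotient $H\backslash T_H$ is a finite graph of groups with cyclic edge groups and finitely generated vertex groups Hₓ. Let δ(x) be the number of edge-ends at x with trivial edge group. The Mayer–Vietoris sequence gives
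$$b_1(H)\ge1+\sum_x\kappa(x),\qquad \kappa(x)=b_1(H_x)-1+\tfrac12\delta(x).$$
Every κ(x) is non-negative. Indeed, if Hₓ ≠ 1 then b₁(Hₓ) ≥ 1 by local indicability, and if Hₓ = 1 then δ(x) ≥ 2.

By Step 1, κ(x₀) ≥ 1. Hence κ(x₀) = 1 and all other terms vanish. So $P=H_{x_0}$ has rank two, and δ(x) = 0 whenever Hₓ ≠ 1. By connectedness, all edge groups are nontrivial. By (∗), every A-vertex of the quotient then has κ ≥ 1. So x₀ is its only A-vertex.

*Step 3: the quotient has only one edge.* In case (II), the quotient is a rose. With two or more edges, there would be an epimorphism H → ℤ² killing the vertex group, and hence an epimorphism H → ℤ killing u and s′.

In case (I), let Δ be the core of Γ. It has rank two, so every immersed loop whose image is not a circle covers it. In particular, the closed lift of u covers Δ. Since this lift repeats an edge, Δ has fewer than |u| edges.

Distinct edges of the quotient give distinct double cosets Pg⟨u⟩ in A with P ∩ g⟨u⟩g⁻¹ ≠ 1. These give distinct circle components of the fibre product of Δ with the loop u. Each such circle is an immersed loop in Δ of length at least |u| that is not a proper power. Its image cannot be a circle, since it would then be embedded and Δ is too short. So each of them covers Δ. If there were two, (F2) would give 2 ≤ −χ(Δ) = 1.

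Thus the quotient has one edge, with group ⟨u⟩. In case (I), $H=P*_{u=v}(H\cap B)$. In case (II), some tg ∈ H with g ∈ A carries one end of ε to the other. Then H = ⟨H∩A, tg⟩, where H∩A has rank two and contains u and g⁻¹vg. In both cases s is critical, a contradiction. ∎

**Proposition 8.** *Under the hypotheses of Theorem B, there is an edge e of R on u such that the system (W₀, W₀−{e,t,w}, s) is good.*

*Proof.* If s is not critical, every system of type 2 is good, by induction on complexity. Indeed, by Lemma 3 we may assume that π₁Z → π₁W is onto. If ∂w traverses e at most once, use Lemma 6. Otherwise use Lemmas 7 and 4.

Suppose instead that we are in case (I) and u is a surface word. Then b₁(A/⟨⟨u⟩⟩) ≥ 2, so some epimorphism φ: S → ℤ kills B and s. Choose a basis letter x with φ(x) ≠ 0. If u is a product of squares, let e = x. If u is a product of commutators, let e be the other letter of the commutator containing x.

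The two passages of u through e lift to different edges of the cyclic cover. So both systems produced by the cyclic step are good by Lemma 6, and Lemma 4 finishes the proof. ∎

## 5. Proof of Theorem B

Apply Proposition 8, noting that $G=G_{W_0}$ and that K lies in the subcomplex M.

**(a)** By (G1), B embeds and s has order m. A finite group acting on a tree without inversions fixes a vertex, and S is torsion-free. So (G3) shows that finite subgroups are conjugate into ⟨s⟩.

**(b)** The pairs $(\widehat W_0,\widehat K)$ and $(\widehat W_0,\widehat M)$ have the same relative 2-cells, and a relative cycle of the first pair is one of the second. So the first pair is ℓ²-injective. In particular, $H_n(\widehat W_0,\widehat K;\mathbb Z)=0$ for n ≥ 2. The components of $\widehat K$ are contractible by (a), and $\widehat W_0$ is simply connected. Hence $\widehat W_0$ is contractible.

**(c)** The group G is infinite. In case (I) it contains B, and in case (II) it has d+1 ≥ 3 generators and two relators. After subdivision, $\widehat W_0$ is a contractible G-CW complex with finite stabilizers, so it computes the L²-Betti numbers of G. The G-space $\widehat K$ has the L²-Betti numbers of B [Lü, Theorem 6.54].

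The relative ℓ²-chain modules of $(\widehat W_0,\widehat K)$ have dimensions 1+1/m, d+1 and 1 in degrees 2, 1 and 0. The boundary map from degree 2 is injective. The one from degree 1 has dense image, since G is infinite and $\widehat W_0$ is connected. So the relative L²-Betti numbers vanish outside degree one, where the value is d−1−1/m. The long exact sequence of the pair, together with $b_0^{(2)}(B)=0$, gives the formulas.

**(d)** Apply Lemma 2 to $(\widehat W_0,\widehat K)$. ∎

## 6. Proof of Theorem A

The group G has positive deficiency, so it is infinite. Once we have G₀ and the vanishing in degrees at least 2, the Euler–Poincaré formula gives $b_1^{(2)}(G)=-\chi(G)$.

**Suppose r is hyperbolic.** Write r = sᵐ with m maximal, and take K to be a rose. Theorem B applies: in case (i), s is not critical by condition 1 of §1. It gives $b_1^{(2)}(G)=k-2-1/m$ and the vanishing in higher degrees.

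By (F3), s has order m in some finite quotient of G, which we take to be trivial if m = 1. Its kernel G₀ is torsion-free by (a) and locally indicable by (d). By (b), $G_0\backslash\widehat W_0$ is a finite aspherical 2-complex.

By (F4), G₀ is homologically coherent. Hence so are G and all its subgroups. The one-relator group S is coherent. Applying (F4) along the chain in (G3), starting from the finite group at the bottom, shows that G is coherent.

**Suppose r is conjugate into a factor.** This case follows from one-relator theory, and the argument is symmetric in A and B. Assume r = sᵐ ∈ A, where s is not a proper power in A. Let n ≤ ∞ be the order of u in $\bar A=A/\langle\langle r\rangle\rangle$. Put $\bar B=B/\langle\langle v^n\rangle\rangle$, or $\bar B=B$ if n = ∞. Then v has order n in $\bar B$, and
$$G=\bar A*_C\bar B,$$
where C is cyclic of order n.

The factors have no L²-homology above degree one [DL], and C has none above degree zero. So Mayer–Vietoris gives $b_i^{(2)}(G)=0$ for i ≥ 2. The factors are coherent by (F4), and an amalgam of coherent groups over a cyclic group is coherent [KS].

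If n = ∞, all torsion of G is conjugate into ⟨s⟩, and (F3) gives a torsion-free subgroup G₀ of finite index. If n < ∞, the factors have finite quotients Φ₁ and Φ₂ with torsion-free kernels [FKS]. We then take G₀ to be the preimage of a free subgroup of finite index in $\Phi_1*_C\Phi_2$.

In either case G₀ is the fundamental group of a finite graph of groups with trivial or infinite cyclic edge groups. Its vertex groups are torsion-free subgroups of finite index in the factors, and these have finite aspherical 2-complexes by Lyndon's identity theorem [Ly]. So G₀ has one too. Since $b_2^{(2)}(G_0)=0$, Lemma 2 with L empty shows that G₀ is locally indicable.

Finally, assume (i). Edge stabilizers are then closed under taking roots in the adjacent vertex stabilizers. So every root of r in S lies in A, and m is as in the statement. Since v is not a proper power,
$$\chi(G)=\Big(1-\operatorname{rk}A+\frac1m\Big)+\Big(1-\operatorname{rk}B+\frac1n\Big)-\frac1n=2-k+\frac1m .$$
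If m = 1, then n is 1 or ∞ and both factors are torsion-free, so we may take G₀ = G. ∎

## 7. Limits of the theorems

**Critical elements in case (I).** Let A = ⟨x,y⟩, a = yxy⁻¹ and u = a²x⁻¹. Take 1 ≠ z ∈ B, v = z², s = az⁻¹ and m = 1. The relations force x = 1 and then z = 1, so G = ℤ ∗ B/⟨⟨z⟩⟩, and B does not embed. If B = F₂×F₂ and z is a basis element of one factor, then $b_2^{(2)}(G)=0$ while $b_2^{(2)}(B)=1$. So both (a) and (c) fail.

**Critical elements in case (II).** For A = ⟨x,y⟩, u = x²y, v = y, s = t and m = 1, we get G = ℤ/2 ∗ ℤ. Again (a) and (c) fail.

**Theorem A has no HNN analogue for all relators.** Let ⟨x,y | u,v⟩ be an aspherical C′(1/6) presentation. It defines an infinite group E with χ(E) = 1, so $b_2^{(2)}(E)\ge1$. The quotient of ⟨x,y,t | tvt⁻¹ = u⟩ by the relator u is E ∗ ℤ, which also has $b_2^{(2)}\ge1$.

I do not know whether $b_2^{(2)}(G)$ always vanishes in case (I) when B is free, v is a proper power and s is critical. Theorem A settles this when u is a surface word.

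## References

[Ad] J. F. Adams, A new proof of a theorem of W. H. Cockcroft, *J. London Math. Soc.* 30 (1955).

[ADL] Y. Antolín, W. Dicks, P. A. Linnell, Non-orientable surface-plus-one-relation groups, arXiv:0810.2734.

[Al] R. B. J. T. Allenby, The potency of cyclically pinched one-relator groups, *Arch. Math.* 36 (1981).

[Ba] B. Baumslag, Free products of locally indicable groups with a single relator, *Bull. Austral. Math. Soc.* 29 (1984).

[DL] W. Dicks, P. A. Linnell, L²-Betti numbers of one-relator groups, *Math. Ann.* 337 (2007).

[Fe] C. Feldkamp, Freiheitssatz for amalgamated products of free groups over maximal cyclic subgroups, arXiv:2102.00285.

[FKS] J. Fischer, A. Karrass, D. Solitar, On one-relator groups having elements of finite order, *Proc. Amer. Math. Soc.* 33 (1972).

[He] J. Hempel, One-relator surface groups, *Math. Proc. Cambridge Philos. Soc.* 108 (1990).

[Ho1] J. Howie, On locally indicable groups, *Math. Z.* 180 (1982).

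[Ho2] J. Howie, Some results on one-relator surface groups, *Bol. Soc. Mat. Mexicana* 10 (2004).

[HS] J. Howie, M. S. Saeed, Freiheitssätze for one-relator quotients of surface groups and of limit groups, arXiv:0709.0416.

[JL] A. Jaikin-Zapirain, M. Linton, On the coherence of one-relator groups and their group algebras, arXiv:2303.05976.

[JLS] A. Jaikin-Zapirain, M. Linton, P. Sánchez-Peralta, Group pairs, coherence and Farrell–Jones Conjecture for K₀, arXiv:2510.23518.

[KS] A. Karrass, D. Solitar, The subgroups of a free product of two groups with an amalgamated subgroup, *Trans. Amer. Math. Soc.* 150 (1970).

[Li] P. A. Linnell, Zero divisors and L²(G), *C. R. Acad. Sci. Paris* 315 (1992).

[Lü] W. Lück, *L²-Invariants: Theory and Applications to Geometry and K-Theory*, Springer, 2002.

[LW] L. Louder, H. Wilton, Stackings and the W-cycles conjecture, arXiv:1410.2540.

[Ly] R. C. Lyndon, Cohomology theory of groups with a single defining relation, *Ann. of Math.* 52 (1950).

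[PS] N. Petrosyan, B. Sun, L²-Betti numbers of Dehn fillings, arXiv:2412.16090.

[PW] A. Poulin, K. Wróbel, Cost of one-relator groups, arXiv:2606.23506.

[Wi] D. T. Wise, An invitation to coherent groups, in *What's Next? The Mathematical Legacy of William P. Thurston*, Princeton University Press, 2020.
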